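\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\HQS}{\mathrm{HQS}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

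\title{Harmonic quasiconformal weldings and Hausdorff dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\HQS$ be the class of increasing homeomorphisms of the real line that extend to harmonic quasiconformal self-maps of the upper half-plane. Liu and Shen asked whether every member of $\HQS$ is the conformal welding of a chord-arc curve. We prove that the answer is negative, and that the welded curve can have any Hausdorff dimension in $[1,2)$. More precisely, the largest dimension of a quasicircle of given distortion is approached by curves whose welding belongs to $\HQS$ together with its inverse. In particular there are counterexamples arbitrarily close to the identity in the universal Teichm\"uller space. This strengthens the counterexamples of Semmes and Bishop for bi-Lipschitz weldings. We also treat the unit disk.
\end{abstract}

\maketitle

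\section{Introduction}
\label{sec1}

Let $h$ be a quasisymmetric increasing homeomorphism of $\mR$, and denote by $K(h)$ the least dilatation of a quasiconformal extension of $h$ to the upper half-plane $\mH$. There is a quasicircle $\Gamma_h$ through $\infty$ such that $h=g^{-1}\circ f$ on $\mR$, where $f$ and $g$ fix $\infty$ and map the lower and upper half-planes conformally onto the two sides of $\Gamma_h$. The curve is unique up to similarity, and $h$ is called its \textit{conformal welding}.

It is a classical problem to decide which conditions on $h$ make $\Gamma_h$ a \textit{chord-arc curve}, meaning that the length of each bounded subarc is at most a constant times the distance between its endpoints. David \cite{David} proved that it is enough for $h$ to be absolutely continuous with $\log h'$ of small BMO norm, and Astala--Zinsmeister \cite{AZ} showed that the chord-arc weldings form an open subset of the BMO Teichm\"uller space. Liu \cite{Liu} recently characterized them by the invertibility of an operator on BMOA. In the other direction, Semmes \cite{Semmes} constructed a bi-Lipschitz $h$ for which $\Gamma_h$ is not locally rectifiable, and Bishop \cite{Bishop} constructed bi-Lipschitz weldings of curves of large Hausdorff dimension.

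This article concerns a smaller class than the bi-Lipschitz maps. Write $h\in\HQS$ if $h$ extends to a quasiconformal self-map of $\mH$ which is harmonic in the Euclidean sense. The class has the following description \cite[Theorem 1.2]{KP}.

\begin{theorem}[Kalaj--Pavlovi\'c]
\label{thm:KP}
An increasing homeomorphism $h$ of $\mR$ belongs to $\HQS$ if and only if $h$ is bi-Lipschitz and the Hilbert transform of $h'$ is bounded.
\end{theorem}

Liu and Shen \cite{LS} studied the position of $\HQS$ in the BMO Teichm\"uller space. They proved that it is contractible, that it is closed under neither composition nor inversion, and that it does not contain all chord-arc weldings. The reverse inclusion was left open \cite[Section 6]{LS}.

\begin{question}[Liu--Shen]
\label{mainq}
Is $\Gamma_h$ a chord-arc curve for every $h\in\HQS$?
\end{question}

Our main result shows that, as far as dimension is concerned, membership in $\HQS$ imposes no restriction beyond quasisymmetry. This remains so if it is required of both $h$ and $h^{-1}$. We denote Hausdorff dimension by $\dim_H$.

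\begin{theorem}
\label{mainthm}
Let $h_0$ be quasisymmetric and let $1<d<\dim_H\Gamma_{h_0}$. Then there is an increasing homeomorphism $h$ of $\mR$ such that
\begin{enumerate}[\normalfont(i)]
\item $h\in\HQS$ and $h^{-1}\in\HQS$;
\item $K(h)\le K(h_0)$;
\item $\dim_H\Gamma_h\ge d$.
\end{enumerate}
Moreover, $h$ is the identity outside $[-1,1]$ and is $C^\infty$ outside a compact set of measure zero.
\end{theorem}

Chord-arc curves have dimension one, so Question \ref{mainq} has a negative answer. In fact every dimension that is possible for a quasicircle occurs.

\begin{corollary}
\label{cor:all}
For every $d\in[1,2)$ there is $h\in\HQS$ with $\dim_H\Gamma_h=d$.
\end{corollary}

We next explain the role of (ii). Let
$$D(K):=\sup\{\dim_H\Gamma_h : K(h)\le K\}.$$
If $K=(1+k)^2/(1-k)^2$, then $D(K)$ is the supremum of the dimensions of all $k$-quasicircles, and $D(K)\le 1+k^2$; see Smirnov \cite{Smirnov}. It is also known that $D(K)>1$ for all $K>1$ \cite{BP}. Theorem \ref{mainthm} immediately gives the following.

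\begin{corollary}
\label{cor:extremal}
For every $K>1$,
$$D(K)=\sup\{\dim_H\Gamma_h : K(h)\le K,\ h\in\HQS,\ h^{-1}\in\HQS\}.$$
In particular, there are $h\in\HQS$ with $\dim_H\Gamma_h>1$ and $K(h)$ arbitrarily close to $1$.
\end{corollary}

We do not know of an earlier statement of this equality even with $\HQS$ replaced by the bi-Lipschitz maps. Note that $K(h)$ refers to the best extension of $h$, and not to the harmonic one; see Section \ref{sec6}.

Our last result concerns the unit disk $\mD$ and the unit circle $\mT$. Let $A(\mD)$ be the disk algebra. Browder and Wermer \cite{BW} found nonconstant solutions $\varphi,\psi\in A(\mD)$ of the equation $\psi\circ h=\overline{\varphi}$ when $h$ is a singular homeomorphism of $\mT$. Such solutions also exist for some very regular $h$.

\begin{corollary}
\label{cor:disk}
Let $K>1$ and $1<d<D(K)$. There is a quasicircle of dimension at least $d$ whose welding $h:\mT\to\mT$ has the following properties:
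\begin{enumerate}[\normalfont(i)]
\item $h$ has a $K$-quasiconformal extension to $\mD$;
\item the Poisson extensions of $h$ and of $h^{-1}$ are quasiconformal;
\item there are nonconstant $\varphi,\psi\in A(\mD)$ with $\psi\circ h=\overline{\varphi}$ on $\mT$.
\end{enumerate}
\end{corollary}

The plan of increasing length generation by generation while keeping the welding bi-Lipschitz goes back to Semmes \cite{Semmes} and Bishop \cite{Bishop}. The idea of approaching an extremal quantity by repeating a finite piece of a Beltrami coefficient is known as fractal approximation; see Astala--Ivrii--Per\"al\"a--Prause \cite{AIPP} and Ivrii \cite{Ivrii}. The additional difficulty here is that each generation adds a term to the Hilbert transform of $h'$, and these terms have no reason to cancel. We deal with this by using reflection and inversion of the repeated piece. Neither operation affects the gain in length, but together they let us choose the signs of the terms added to the sum and to the difference of the Hilbert transforms of $h'$ and $(h^{-1})'$.

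The article is organized as follows. Section \ref{sec2} collects some estimates. Section \ref{sec3} introduces the pieces to be repeated, called blocks, and constructs them from $h_0$. Section \ref{sec4} shows how to control their Hilbert transforms. The theorem and its corollaries are proved in Section \ref{sec5}, and Section \ref{sec6} lists what remains open.

\section{Preliminaries}
\label{sec2}

\subsection{Notation}

We write $B(z,r)$ for an open disk, and we set $I(x,r):=[x-r,x+r]$ and $J_0:=[-1,1]$. If $I$ is an interval, then $B_I$ is the open disk with diameter $I$, and $2I$ is the concentric interval of twice the length. Length and area are both denoted by $|\cdot|$. For $I=[a,b]$ and a function $f$, put
$$\ell_f(I):=|f(b)-f(a)|.$$
Numbers $K>1$ and $d\in(1,2)$ are fixed until the end of the proof of Theorem \ref{mainthm}. The constants implied by $\lesssim$ and $\asymp$ depend only on $K$.

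We use the following standard facts about a $K$-quasiconformal map $f:\mC\to\mC$; see \cite[Chapters 3 and 13]{AIM}. First, $f$ is quasisymmetric, quantitatively. In particular $\ell_f(I)\asymp\diam f(B_I)\asymp|f(B_I)|^{1/2}$, and
\begin{equation}
\label{eq:holder}
\left(\frac{|I|}{|J|}\right)^{K}\lesssim\frac{\ell_f(I)}{\ell_f(J)}\lesssim\left(\frac{|I|}{|J|}\right)^{1/K}\qquad(I\subset J).
\end{equation}
Second, for a measurable subset $E$ of a disk $B$,
\begin{equation}
\label{eq:area}
|f(E)|\lesssim(|E|/|B|)^{1/K}|f(B)|.
\end{equation}

\subsection{Conformal welding}

Call a quasiconformal map $G:\mC\to\mC$ \textit{real} if it commutes with complex conjugation and is increasing on $\mR$. We write $G'$ for the derivative of its restriction to $\mR$. Let $f^G$ be the quasiconformal map of $\mC$ which fixes $\pm1$ and whose Beltrami coefficient is $\mu_G$ in $\mH$ and $0$ in the lower half-plane. Then $f^G\circ G^{-1}$ is conformal in $\mH$, so that $\Gamma_h=f^G(\mR)\cup\{\infty\}$ for $h=G|_{\mR}$.

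\begin{lemma}
\label{lem:sym}
Let $G$ be real and fix $\pm1$, and put $G^*(z):=-G(-z)$. Then for every interval $I$,
$$\ell_{f^{G^*}}(-I)=\ell_{f^G}(I)=\ell_{f^{G^{-1}}}(G(I)).$$
\end{lemma}

\begin{proof}
We have
$$f^{G^*}(z)=-\overline{f^G(-\overline z)},\qquad f^{G^{-1}}(z)=\overline{f^G(G^{-1}(\overline z))}.$$
Indeed, each right-hand side fixes $\pm1$ and is conformal in the lower half-plane. In $\mH$ it is a conformal map composed with $G^*$ or $G^{-1}$, respectively. Now take $z$ real.
\end{proof}

\subsection{Two lemmas on quasiconformal maps}

The first lemma says that the relative size of the image of an interval is essentially unaffected by the Beltrami coefficient at much larger or much smaller scales. Locality statements of this kind appear in \cite{Ivrii}. Our proof is the length--area argument behind the Teichm\"uller--Wittich--Belinskii theorem \cite[Chapter V]{LV}.

\begin{lemma}
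\label{lem:local}
Let $f_0,f_1$ be $K$-quasiconformal maps of $\mC$ and let $I\subset J$ be intervals. If $\mu_{f_0}=\mu_{f_1}$ almost everywhere on $\{z\in B_{2J}:|\Im z|>|I|\}$, then
$$\frac{\ell_{f_0}(I)}{\ell_{f_0}(J)}\asymp\frac{\ell_{f_1}(I)}{\ell_{f_1}(J)}.$$
\end{lemma}

\begin{proof}
Let $x$ be the center of $I$, and put $r:=|I|$ and $R:=|J|/2$, so that $B(x,R)\subset B_{2J}$. We may assume that $f_0(x)=f_1(x)=0$. For $k=0,1$, quasisymmetry gives $|f_k|\asymp\ell_{f_k}(I)$ on $\partial B(x,r)$ and $|f_k|\asymp\ell_{f_k}(J)$ on $\partial B(x,R)$. Let $s$ be the maximum of $|f_0|$ on the first circle and $t$ its minimum on the second. If $t\le s$, then \eqref{eq:holder} gives $|J|\lesssim|I|$, and both ratios are comparable to $1$.

Suppose that $s<t$. The annulus $A:=\{s<|w|<t\}$ lies in $f_0(B(x,R)\setminus B(x,r))$. The map $\phi:=f_1\circ f_0^{-1}$ is $K^2$-quasiconformal, and its pointwise dilatation $K_\phi$ equals $1$ almost everywhere on $A\setminus f_0(\Sigma)$, where $\Sigma:=\{|\Im z|\le r\}$. By \eqref{eq:area} and quasisymmetry,
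$$\int_{A\cap f_0(\Sigma)}\frac{dA(w)}{|w|^2}\le\sum_{j\ge0}\frac{|f_0(\Sigma\cap B(x,2^{j+1}r))|}{\inf\{|f_0(z)|^2:|z-x|\ge2^jr\}}\lesssim\sum_{j\ge0}2^{-j/K}\lesssim1.$$
Put
$$m:=\log\frac ts,\qquad m':=\log\frac{\max_{|w|=t}|\phi(w)|}{\max_{|w|=s}|\phi(w)|}.$$
Choose $c=c(K)$ so large that $\max|\phi|\le e^c\min|\phi|$ on each circle centered at $0$, and so that the first of the following inequalities holds; the second then follows by a change of variables:
$$\int_A\frac{K_\phi}{|w|^2}\,dA\le2\pi(m+c),\qquad\int_A\frac{J_\phi}{|\phi|^2}\,dA\le2\pi(m'+c).$$
Since $|D\phi|^2=K_\phi J_\phi$, the Cauchy--Schwarz inequality yields
$$T:=\frac1{2\pi}\int_A\frac{|D\phi|}{|\phi||w|}\,dA\le\sqrt{(m+c)(m'+c)}\le\frac{m+m'}2+c.$$
Integrating first along radii gives $T\ge m'-c$. Integrating first along circles, whose images surround $0$, gives $T\ge m$. Hence $|m-m'|\le4c$.

Finally, the two boundary circles of $A$ meet $f_0(\partial B(x,r))$ and $f_0(\partial B(x,R))$, respectively. Thus $e^m\asymp\ell_{f_0}(J)/\ell_{f_0}(I)$ and $e^{m'}\asymp\ell_{f_1}(J)/\ell_{f_1}(I)$.
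\end{proof}

The second lemma is a routine interpolation.

\begin{lemma}
\label{lem:straight}
For each $M\ge1$ there is $\theta=\theta(K,M)\in(0,1/2)$ with the following property. Let $\Phi$ be univalent in $\mD$ and commute with conjugation, with $\Phi(0)=0$ and $1/M\le\Phi'(0)\le M$. Then there is a smooth $K$-quasiconformal diffeomorphism of $\mD$ onto $\Phi(\mD)$ which commutes with conjugation, equals $\Phi$ for $|z|\ge1/2$, and is the identity for $|z|\le\theta$.
\end{lemma}

\begin{proof}
Write $\Phi(z)=ze^{p(z)}$ with $p(0)$ real. By Koebe's distortion theorem, $|p|+|p'|\le C(M)$ for $|z|\le1/2$. Given $\epsilon\in(0,1/4)$, put $\theta:=\epsilon e^{-2/\epsilon}$. Choose a smooth $\chi:\mR\to[0,1]$ with $|\chi'|\le\epsilon$ which vanishes on $(-\infty,\log\theta]$ and equals $1$ on $[\log\epsilon,\infty)$. Define
$$\widetilde\Phi(z):=z\exp\bigl(\chi(\log|z|)\,p(z)\bigr).$$
In logarithmic coordinates this map is $\zeta\mapsto\zeta+\chi(\Re\zeta)p(e^\zeta)$. For $\Re\zeta\le\log\epsilon$, its differential is within $2C(M)\epsilon$ of the identity. So if $\epsilon$ is small in terms of $K$ and $M$, then $\widetilde\Phi$ is an orientation-preserving local diffeomorphism with dilatation at most $K$. It agrees with $\Phi$ for $|z|\ge\epsilon$. Counting preimages by winding numbers shows that it maps $B(0,\epsilon)$ bijectively onto $\Phi(B(0,\epsilon))$.
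\end{proof}

\subsection{The Hilbert transform}

For a bounded function $\psi$ with compact support, let
$$\cH\psi(x):=\frac1\pi\,\mathrm{p.v.}\int_{\mR}\frac{\psi(t)}{x-t}\,dt.$$
This operator commutes with translations and dilations and anticommutes with $x\mapsto-x$. If $h$ is the identity outside a compact set, then the Hilbert transform of $h'$ in Theorem \ref{thm:KP} differs from $\cH(h'-1)$ by a constant.

\begin{lemma}
\label{lem:hilbert}
Let $s>0$.
\begin{enumerate}[\normalfont(a)]
\item If $|\psi|\le L$ and $\psi=0$ almost everywhere on $I(z,10s)$, then
$$|\cH\psi(x)-\cH\psi(z)|\le\frac{L|x-z|}{4s}\qquad(x\in I(z,2s)).$$
\item Let $Z\subset\mR$ be a finite set whose points are at least $20s$ apart. Let $k$ be an increasing Lipschitz function with $\ell_k(I(z,s))=2s$ for all $z\in Z$. Let $\psi$ equal $k'-1$ on $\bigcup_{z\in Z}I(z,s)$ and $0$ elsewhere. Then $|\cH\psi(x)|\le2$ whenever $\operatorname{dist}(x,Z)\ge2s$.
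\end{enumerate}
\end{lemma}

\begin{proof}
For (a), note that $|(\cH\psi)'|\le\frac L\pi\int_{|t|\ge8s}t^{-2}\,dt\le L/(4s)$ on $I(z,2s)$.

For (b), the restriction of $\psi$ to $I(z,s)$ has mean zero and $L^1$ norm at most $4s$. For $t\in I(z,s)$ we have $|(x-t)^{-1}-(x-z)^{-1}|\le2s|x-z|^{-2}$. Therefore
\[
|\cH\psi(x)|\le\sum_{z\in Z}\frac{8s^2}{\pi|x-z|^2}\le\frac{16}\pi\sum_{j\ge0}\frac1{(2+20j)^2}<2.\qedhere
\]
\end{proof}

It will be important that the bound in (b) does not involve the Lipschitz constant of $k$.

\section{Blocks of large weight}
\label{sec3}

\subsection{Blocks and insertion}

\begin{definition}
A \textit{block} is a triple $\cB=(G,X,r)$, where $G$ is a real $K$-quasiconformal map, $X\subset\mR$ is finite and nonempty, $r>0$, and:
\begin{enumerate}[(i)]
\item $G(z)=z$ for $|z|\ge1$, and $G|_{\mR}$ is $C^\infty$ with $G'>0$;
\item the disks $B(x,10r)$, $x\in X$, are pairwise disjoint and contained in $\mD$, and $G$ is a translation on each of them.
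\end{enumerate}
We denote by $L(\cB)$ the bi-Lipschitz constant of $G|_{\mR}$. The \textit{weight} of $\cB$ is
$$W(\cB):=\sum_{x\in X}\ell_{f^G}(I(x,r))^d.$$
\end{definition}

The \textit{reflection} of $\cB$ is $(G^*,-X,r)$, and its \textit{inverse} is $(G^{-1},G(X),r)$. Both are blocks with the same bi-Lipschitz constant as $\cB$. By Lemma \ref{lem:sym}, they also have the same weight.

Let $\cA=(F,Z,s)$ be a block, and for each $z\in Z$ let $\cB_z=(G_z,X_z,r)$ be a block, with $r$ independent of $z$. Define
$$\widehat F(z+s\zeta):=F(z)+sG_z(\zeta)\qquad(z\in Z,\ |\zeta|<10),$$
and $\widehat F:=F$ elsewhere. Note that $\widehat F=F$ outside the disks $B(z,s)$. Put $\widehat Z:=\bigcup_{z\in Z}(z+sX_z)$. We call the points of $z+sX_z$ the \textit{children} of $z$, and we say that $\widehat\cA:=(\widehat F,\widehat Z,sr)$ is obtained by \textit{inserting} the blocks $\cB_z$ in $\cA$.

Since $F$ is a translation on each $B(z,10s)$, the triple $\widehat\cA$ is again a block, and $L(\widehat\cA)$ is at most the largest of the numbers $L(\cA)$ and $L(\cB_z)$. The inverse of $\widehat\cA$ is obtained by inserting the inverses of the $\cB_z$ in the inverse of $\cA$.

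\begin{lemma}
\label{lem:insert}
There is $c_1>0$, depending only on $K$, such that the following hold.
\begin{enumerate}[\normalfont(a)]
\item Let $\widetilde F$ be a real $K$-quasiconformal map which equals $\widehat F$ outside the disks $B(\hat z,sr)$, $\hat z\in\widehat Z$, and let $f:=f^{\widetilde F}$. Then for each $z\in Z$,
$$\sum_{x\in X_z}\ell_f(I(z+sx,sr))^d\ge c_1W(\cB_z)\,\ell_f(I(z,s))^d.$$
\item $W(\widehat\cA)\ge c_1W(\cA)\min_{z\in Z}W(\cB_z)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The maps $\zeta\mapsto f(z+s\zeta)$ and $f^{G_z}$ have the same Beltrami coefficient in $B(0,2)$ outside the strip $|\Im\zeta|\le r$. Lemma \ref{lem:local} with $J=J_0$ gives
$$\frac{\ell_f(I(z+sx,sr))}{\ell_f(I(z,s))}\asymp\ell_{f^{G_z}}(I(x,r))\qquad(x\in X_z),$$
and (a) follows. For (b), take $\widetilde F=\widehat F$. Since $\widehat F=F$ outside the strip $|\Im\zeta|\le s$, Lemma \ref{lem:local} also gives $\ell_f(I(z,s))\asymp\ell_{f^F}(I(z,s))$. Sum over $z$ and decrease $c_1$ if necessary.
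\end{proof}

\subsection{Existence of blocks}

\begin{proposition}
\label{prop:heavy}
Suppose that $\dim_Hf^{G_0}(\mR)>d$ for some real $K$-quasiconformal map $G_0$. Then there is $L_0$ such that there exist blocks $\cA$ with $L(\cA)\le L_0$ and arbitrarily large weight.
\end{proposition}

\begin{proof}
It suffices to find blocks of arbitrarily large weight, with no bound on $L$. Indeed, fix one such block $\cB$ with $c_1W(\cB)\ge2$, and put $L_0:=L(\cB)$. Starting from $\cB$, insert $\cB$ at every marked point, and repeat. By Lemma \ref{lem:insert}(b), the weight at least doubles each time, while the bi-Lipschitz constant stays at most $L_0$.

Composing $G_0$ on both sides with increasing affine maps, we may assume that $G_0$ fixes $\pm1$ and that $\dim_Hf_0(J_0)>d'$ for some $d'>d$, where $f_0:=f^{G_0}$. Put $G_1:=G_0^{-1}$ and $f_1:=f^{G_1}$.

\medskip
\noindent\textit{Step 1: selecting intervals.}
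Divide $J_0$ into $n$ intervals $I$ of length $2\alpha$, where $\alpha:=1/n$. For large $n$ we have $\sum_I\ell_{f_0}(I)^{d'}\ge1$. By \eqref{eq:holder}, $\ell_{f_0}(I)\lesssim n^{-1/K}$, and hence
$$\sum_I\ell_{f_0}(I)^d\gtrsim n^{(d'-d)/K}.$$
Also $n^{-K}\lesssim|G_0(I)|\le2$. Sort the intervals by the parity of their position and by the dyadic size of $|G_0(I)|$. There are $O(\log n)$ classes. We obtain a number $\beta\le1$ and pairwise nonadjacent intervals $I_i=I(x_i,\alpha)$ such that
$$2\beta\le|G_0(I_i)|<4\beta,\qquad V:=\sum_i\ell_{f_0}(I_i)^d\gtrsim\frac{n^{(d'-d)/K}}{\log n}.$$
Thus $V\to\infty$ as $n\to\infty$.

Let $I_i'$ be the interval of length $2\beta$ concentric with $G_0(I_i)$. These intervals lie in $J_0$ and have disjoint interiors. By \eqref{eq:holder} and Lemma \ref{lem:sym},
\begin{equation}
\label{eq:dual}
\ell_{G_1}(I_i')\asymp\alpha,\qquad\ell_{f_1}(I_i')\asymp\ell_{f_0}(I_i).
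\end{equation}

\medskip
\noindent\textit{Step 2: following $G_0$ by its inverse.}
The disks $B(x_i,2\alpha)$ are pairwise disjoint and lie in $B(0,2)$. Define a Beltrami coefficient $\mu$ by
\begin{align*}
\mu(\zeta)&:=\mu_{G_0}(\zeta)&&(|\zeta|<2,\ |\Im\zeta|>2\alpha),\\
\mu(x_i+\alpha\zeta)&:=\mu_{G_1}(\zeta)&&(|\zeta|<2,\ |\Im\zeta|>\beta),
\end{align*}
and $\mu:=0$ elsewhere. Let $P$ be the quasiconformal map with coefficient $\mu$, normalized by $P(0)=0$ and $P(z)/z\to1$ as $z\to\infty$. It is real and $K$-quasiconformal. It is conformal for $|z|>2$ and in the strip $|\Im z|<\rho$, where $\rho:=\alpha\beta$. The continuum $P(\overline{B(0,2)})$ has logarithmic capacity $2$, so $\ell_P(J_0)\asymp1$.

Consider the intervals $I_{ij}:=x_i+\alpha I_j'=I(x_{ij},\rho)$. They lie in $J_0$ and have disjoint interiors. Apply Lemma \ref{lem:local} to $P$ and $G_0$, and then to $P(x_i+\alpha\,\cdot)$ and $G_1$. Together with \eqref{eq:dual}, this gives
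$$\ell_P(I_{ij})\asymp\ell_{G_0}(I_i)\,\ell_{G_1}(I_j')\asymp\beta\alpha=\rho.$$
Since $P$ is conformal in $B(x_{ij},\rho)$, Koebe's theorem and \eqref{eq:holder} imply that
\begin{equation}
\label{eq:slope}
P'(x_{ij})\asymp1.
\end{equation}
The same two applications of Lemma \ref{lem:local}, with $f^P,f_0,f_1$ in place of $P,G_0,G_1$, give
\begin{equation}
\label{eq:gain}
\ell_{f^P}(I_{ij})\asymp\ell_{f_0}(I_i)\,\ell_{f_0}(I_j).
\end{equation}

\medskip
\noindent\textit{Step 3: straightening.}
Apply Lemma \ref{lem:straight} to each of the maps
$$\zeta\mapsto\frac{P(x_{ij}+\rho\zeta)-P(x_{ij})}{\rho},\qquad\text{and to}\qquad\zeta\mapsto\frac2{P(2/\zeta)}.$$
By \eqref{eq:slope}, we can use a single $\theta$ that depends only on $K$. This modifies $P$ in the disjoint disks $B(x_{ij},\rho)$ and in $\{|z|>2\}$, where $P$ was conformal. The result is a real $K$-quasiconformal map $Q$, smooth with positive derivative on $\mR$. It is a translation on each $B(x_{ij},\theta\rho)$ and is the identity for $|z|\ge2/\theta$. Therefore
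$$G(z):=\frac\theta2\,Q\Bigl(\frac{2z}\theta\Bigr),\qquad X:=\Bigl\{\frac\theta2\,x_{ij}\Bigr\},\qquad r:=\frac{\theta^2\rho}{20}$$
define a block $\cB$. Using \eqref{eq:holder} and then Lemma \ref{lem:local}, we get
$$\ell_{f^G}\bigl(I(\tfrac\theta2x_{ij},r)\bigr)=\frac{2\,\ell_{f^Q}(I(x_{ij},\theta\rho/10))}{\ell_{f^Q}(I(0,2/\theta))}\asymp\ell_{f^Q}(I_{ij})\asymp\ell_{f^P}(I_{ij}).$$
Hence $W(\cB)\gtrsim V^2$ by \eqref{eq:gain}, and this is as large as we please.
\end{proof}

\section{Controlling the Hilbert transforms}
\label{sec4}

For a block $\cB=(G,X,r)$, define bounded smooth functions on $\mR$ by
$$u_\cB:=\cH(G'-1),\qquad v_\cB:=\cH\bigl((G^{-1})'-1\bigr).$$
The \textit{drift} of $\cB$ is the map $\Theta_\cB:\mR^2\to\mR^2$ given by
$$\Theta_\cB(\xi,\eta):=\bigl(u_\cB(\xi)+v_\cB(\eta),\ u_\cB(\xi)-v_\cB(\eta)\bigr).$$
To each $x\in X$ we attach the square $\cR_\cB(x):=I(x,2r)\times I(G(x),2r)$. We call $\Theta_\cB(x,G(x))$ the \textit{central drift} at $x$.

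If $\Theta_\cB(\xi,\eta)=(p,q)$, then the reflection of $\cB$ has drift $(-p,-q)$ at $(-\xi,-\eta)$, and the inverse of $\cB$ has drift $(p,-q)$ at $(\eta,\xi)$. These changes of variable carry the squares of $\cB$ to those of the new block. So the two operations realize all four choices of signs in the drift.

\begin{lemma}
\label{lem:drift}
Let $\widehat\cA$ be obtained by inserting blocks $\cB_z$ in $\cA=(F,Z,s)$. For $z\in Z$ and $(\xi,\eta)\in\cR_\cA(z)$, put $\xi_1:=(\xi-z)/s$ and $\eta_1:=(\eta-F(z))/s$. Then
\begin{equation}
\label{eq:add}
|u_{\widehat\cA}(\xi)-u_\cA(\xi)-u_{\cB_z}(\xi_1)|\le2,\qquad|v_{\widehat\cA}(\eta)-v_\cA(\eta)-v_{\cB_z}(\eta_1)|\le2.
\end{equation}
Consequently
\begin{equation}
\label{eq:drift}
\Theta_{\widehat\cA}(\xi,\eta)\in\Theta_\cA(\xi,\eta)+\Theta_{\cB_z}(\xi_1,\eta_1)+[-4,4]^2.
\end{equation}
If $(\xi,\eta)$ lies in the square of a child $z+sx$, then $(\xi,\eta)\in\cR_\cA(z)$ and $(\xi_1,\eta_1)\in\cR_{\cB_z}(x)$.
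\end{lemma}

\begin{proof}
The function $\widehat F'-F'$ equals $\widehat F'-1$ on the intervals $I(y,s)$, $y\in Z$, and vanishes elsewhere. The interval with $y=z$ contributes $u_{\cB_z}(\xi_1)$ to its Hilbert transform at $\xi$. The others together contribute at most $2$ in absolute value, by Lemma \ref{lem:hilbert}(b). This proves the first inequality in \eqref{eq:add}, and the second is the same inequality for the inverse blocks. The remaining assertions follow from the definitions.
\end{proof}

We now construct blocks whose drift has a definite sign, and is large enough to dominate the error in \eqref{eq:drift}.

\begin{proposition}
\label{prop:steer}
Under the hypothesis of Proposition \ref{prop:heavy}, there are blocks $\cB=(G,X,r)$ of arbitrarily large weight such that $\Theta_\cB\in[4,\infty)^2$ on $\cR_\cB(x)$ for every $x\in X$.
\end{proposition}

\begin{proof}
Choose a real function $\Psi\in C_c^\infty(B(-3/4,1/4))$ with $\Psi\le0$, $\Psi(\overline z)=\Psi(z)$ and $\Psi(-3/4)<0$. Take its gradient so small that $S_0(z):=z+\Psi(z)$ is a $K$-quasiconformal diffeomorphism. It maps $T:=[-1,-1/2]$ onto itself. Integration by parts and the substitution $y=S_0(t)$ give, respectively,
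\begin{align*}
a&:=\cH(S_0'-1)(0)=-\frac1\pi\int_T\frac{\Psi(t)}{t^2}\,dt,\\
b&:=\cH\bigl((S_0^{-1})'-1\bigr)(0)=-\frac1\pi\int_T\Bigl(\frac1{S_0(t)}-\frac1t\Bigr)dt=\frac1\pi\int_T\frac{\Psi(t)}{t\,S_0(t)}\,dt.
\end{align*}
Since $S_0<0$ on $T$, we have $a>0>b$ and
$$a+b=-\frac1\pi\int_T\frac{\Psi(t)^2}{t^2S_0(t)}\,dt>0.$$
Choose $N$ with $N(a+b)\ge10$, so that also $N(a-b)\ge10$, and put
$$S(z):=z+\sum_{m=0}^{N-1}2^{-m}\Psi(2^mz).$$
The summands are supported in disjoint disks, each of which is preserved by $S$. Thus $S$ is real and $K$-quasiconformal, and it is the identity near $0$ and outside $\mD$. For small $r$, the triple $\cS:=(S,\{0\},r)$ is a block. By dilation invariance its central drift is $(N(a+b),N(a-b))$. Let $L_0$ be as in Proposition \ref{prop:heavy}, and fix $r\le1/L_0$ so small that $\Theta_\cS\in[9,\infty)^2$ on $\cR_\cS(0)$.

Now take a block $\cA=(F,Z,s)$ with $L(\cA)\le L_0$ and very large weight. Discard points of $Z$ so that all the remaining central drifts lie in one closed quadrant; this can be done keeping at least a quarter of the weight. After reflecting or inverting $\cA$, or both, we may assume that the quadrant is $[0,\infty)^2$.

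Let $\cB$ be obtained by inserting $\cS$ at every remaining point of $Z$. The square of $\cB$ at $z$ is $I(z,2sr)\times I(F(z),2sr)$. On it, Lemma \ref{lem:hilbert}(a) shows that $u_\cA$ and $v_\cA$ differ from their values at the center by at most $L_0r/2\le1/2$. So both coordinates of $\Theta_\cA$ are at least $-1$ there. By \eqref{eq:drift}, both coordinates of $\Theta_\cB$ are at least $-1+9-4=4$.

Finally, Lemma \ref{lem:insert}(b) gives $W(\cB)\ge c_1W(\cS)W(\cA)$, where $W(\cS)>0$ does not depend on $\cA$.
\end{proof}

\section{Proofs of the main results}
\label{sec5}

\subsection{Proof of Theorem \ref{mainthm}}

Put $K:=K(h_0)$. Then $K>1$, because $\Gamma_{h_0}$ is not a line. Extend $h_0$ to a real $K$-quasiconformal map $G_0$. By Proposition \ref{prop:steer}, there is a block $\cB=(G,X,r)$ with $c_1W(\cB)\ge1$ whose drift lies in $[4,\infty)^2$ on all its squares. Put
$$L:=L(\cB),\qquad M:=\|u_\cB\|_\infty+\|v_\cB\|_\infty,\qquad M_1:=L+M+4.$$
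By reflection and inversion we obtain four blocks $\cB^\epsilon$, indexed by $\epsilon=(\epsilon_1,\epsilon_2)\in\{\pm1\}^2$. They have the same $r$, $L$, $M$ and weight. On every square of $\cB^\epsilon$, the $k$-th coordinate of the drift lies in $\epsilon_k[4,M]$.

We define blocks $\cA_n=(F_n,Z_n,s_n)$ with $s_n=r^n/10$, starting from $\cA_0:=(\mathrm{id},\{0\},1/10)$. Given $\cA_n$ and $z\in Z_n$, let $\epsilon_k(z):=-1$ if the $k$-th coordinate of the central drift at $z$ is nonnegative, and $\epsilon_k(z):=1$ otherwise. Let $\cA_{n+1}$ be obtained by inserting $\cB^{\epsilon(z)}$ at each $z\in Z_n$. Then $L(\cA_n)\le L$ for all $n$.

We have $|F_{n+1}-F_n|\le2s_n$ and $r\le1/10$. Hence $F_n$ converges uniformly to a real $K$-quasiconformal map $F$, and
\begin{equation}
\label{eq:stable}
F=F_n\quad\text{outside}\quad\bigcup_{z\in Z_n}B(z,s_n).
\end{equation}
Let $h:=F|_{\mR}$. It is $L$-bi-Lipschitz, it is the identity outside $J_0$, and $K(h)\le K$. By \eqref{eq:stable} it is smooth outside the compact set
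$$\cC:=\bigcap_{n\ge0}\ \bigcup_{z\in Z_n}I(z,s_n).$$
This set has measure zero, because $r\cdot\#X\le1/10$. In view of Theorem \ref{thm:KP}, the next two lemmas complete the proof.

\begin{lemma}
The functions $\cH(h'-1)$ and $\cH((h^{-1})'-1)$ are essentially bounded.
\end{lemma}

\begin{proof}
We first show by induction that
\begin{equation}
\label{eq:invariant}
\Theta_{\cA_n}\in[-M_1,M_1]^2\quad\text{on }\cR_{\cA_n}(z),\text{ for all }z\in Z_n.
\end{equation}
For $n=0$ the drift vanishes. Assume \eqref{eq:invariant} for some $n$, and fix $z\in Z_n$ and $k\in\{1,2\}$. By Lemma \ref{lem:hilbert}(a), the $k$-th coordinate of $\Theta_{\cA_n}$ differs from its central value by at most $L$ on $\cR_{\cA_n}(z)$. If the central value is nonnegative, this coordinate therefore lies in $[-L,M_1]$, and $\epsilon_k(z)=-1$. By Lemma \ref{lem:drift}, on the square of any child of $z$ the $k$-th coordinate of $\Theta_{\cA_{n+1}}$ lies in
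$$[-L,M_1]+[-M,-4]+[-4,4]=[-M_1,M_1].$$
The case of a negative central value is symmetric. This proves \eqref{eq:invariant}.

Let $E_n:=\bigcup_{z\in Z_n}I(z,2s_n)$. These sets decrease to $\cC$. Averaging the two coordinates in \eqref{eq:invariant} gives $|u_{\cA_n}|\le M_1$ on $E_n$. Then \eqref{eq:add} gives
\begin{equation}
\label{eq:near}
|u_{\cA_{n+1}}|\le M_1+M+2\quad\text{on }E_n.
\end{equation}
Next, by \eqref{eq:stable}, the function $h'-F_n'$ equals $h'-1$ on the intervals $I(z,s_n)$, $z\in Z_n$, and vanishes elsewhere. Also $\ell_h(I(z,s_n))=2s_n$. So Lemma \ref{lem:hilbert}(b) gives
\begin{equation}
\label{eq:far}
|\cH(h'-1)-u_{\cA_n}|\le2\quad\text{on }\mR\setminus E_n.
\end{equation}
Since $u_{\cA_0}=0$, it follows that $|\cH(h'-1)|\le2$ outside $E_0$. On $E_n\setminus E_{n+1}$, combine \eqref{eq:near} with \eqref{eq:far} for $n+1$. We conclude that $|\cH(h'-1)|\le M_1+M+4$ on $\mR\setminus\cC$.

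Taking half the difference of the coordinates in \eqref{eq:invariant} gives $|v_{\cA_n}|\le M_1$ on the intervals $I(F_n(z),2s_n)$. The same argument, applied to the inverses of the blocks $\cA_n$, then bounds $\cH((h^{-1})'-1)$ outside the null set $h(\cC)$.
\end{proof}

\begin{lemma}
\label{lem:dim}
Let $f:=f^F$. Then $\dim_Hf(\cC)\ge d$.
\end{lemma}

\begin{proof}
Call $I(z,s_n)$, $z\in Z_n$, an interval of generation $n$. By \eqref{eq:stable} for $n+1$, Lemma \ref{lem:insert}(a) applies with $\widetilde F=F$. Since $c_1W(\cB)\ge1$, every interval $I$ of generation $n$ satisfies
$$\sum_{I'}\ell_f(I')^d\ge\ell_f(I)^d,$$
where the sum is over the intervals of generation $n+1$ contained in $I$.

Define a measure $\nu$ on $\cC$ as follows. Give $I(0,s_0)$ the mass $\ell_f(I(0,s_0))^d$, and divide the mass of each $I$ among the intervals $I'$ in proportion to $\ell_f(I')^d$. By induction, $\nu(I)\le\ell_f(I)^d$ for the intervals of every generation. In particular $\nu$ has no atoms.

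Let $U\subset\mC$ be a Borel set such that $E:=\cC\cap f^{-1}(U)$ has at least two points. Let $I$ be the interval of latest generation that contains $E$. Then $E$ meets two different intervals of the next generation, so it contains two points at distance at least $9r|I|$. By \eqref{eq:holder}, $\diam U\gtrsim r^K\ell_f(I)$. Hence
$$\nu(f^{-1}(U))\le\ell_f(I)^d\lesssim r^{-Kd}(\diam U)^d.$$
The mass distribution principle \cite[Chapter 1]{BPe} now gives the result.
\end{proof}

\subsection{Proof of Corollary \ref{cor:all}}

For $d=1$, take the identity. Let $d\in(1,2)$. There are quasicircles of dimension greater than $d$ \cite{GV}, so Theorem \ref{mainthm} provides $h\in\HQS$ with $\dim_H\Gamma_h\ge d$. For $0\le t\le1$, put $h_t:=(1-t)\,\mathrm{id}+th$. Then $h_t\in\HQS$ by Theorem \ref{thm:KP}.

The real quasiconformal map $G_t(x+iy):=h_t(x)+iy$ has Beltrami coefficient $(h_t'-1)/(h_t'+1)$, which depends continuously on $t$ in $L^\infty$. So $f^{G_t}\circ(f^{G_s})^{-1}$ is $K'$-quasiconformal, with $K'\to1$ as $t\to s$. This map and its inverse are locally H\"older continuous with exponent $1/K'$. It follows that $t\mapsto\dim_H\Gamma_{h_t}$ is continuous. Its value is $1$ at $t=0$ and at least $d$ at $t=1$, so it takes the value $d$. \qed

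\subsection{Proof of Corollary \ref{cor:disk}}

Choose $h_0$ with $K(h_0)\le K$ and $\dim_H\Gamma_{h_0}>d$. Let $F$ and $\cC$ be as in the proof of Theorem \ref{mainthm}. The map $E(z):=e^{iz}$ is injective on $B(0,2)$. Define $F_{\mT}:=E\circ F\circ E^{-1}$ on $E(B(0,2))$, and let $F_{\mT}$ be the identity elsewhere. This is a $K$-quasiconformal map which preserves $\mD$. Its boundary values are
$$h(e^{it})=e^{iF(t)}\qquad(|t|\le\pi),$$
so (i) holds.

Let $f$ be a quasiconformal map of $\mC$ with Beltrami coefficient $\mu_{F_{\mT}}$ in $\mD$ and $0$ outside. Put $\Gamma:=f(\mT)$ and $g:=f\circ F_{\mT}^{-1}$. Then $g$ is conformal in $\mD$, and $h=g^{-1}\circ f$ is the welding of $\Gamma$. The maps $f\circ E$ and $f^F$ have the same Beltrami coefficient in $B(0,2)$, so they differ there by a conformal map. By Lemma \ref{lem:dim}, $\dim_H\Gamma\ge d$.

Pavlovi\'c \cite[Theorem 1.1]{Pav} proved that the Poisson extension of an orientation-preserving circle homeomorphism $e^{it}\mapsto e^{i\gamma(t)}$ is quasiconformal if and only if $\gamma$ is bi-Lipschitz and the conjugate function of $\gamma'$ is bounded. The functions $F'-1$ and $(F^{-1})'-1$ are supported in $J_0$, and $\frac12\cot\frac t2-\frac1t$ is bounded for $|t|\le\pi+1$. Thus on $[-\pi,\pi]$ their conjugate functions differ from their Hilbert transforms by bounded functions. This proves (ii).

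For (iii) we use a classical argument. Since $\dim_H\Gamma>1$, Frostman's lemma \cite[Chapter 3]{BPe} gives a nonzero positive measure $\sigma$ on $\Gamma$ and an exponent $\kappa>1$ with $\sigma(B(z,\rho))\le\rho^\kappa$ for all disks. Its Cauchy transform $\Phi$ is continuous on the sphere, analytic off $\Gamma$, and has a simple zero at $\infty$. By the maximum principle, $\Phi$ is nonconstant on $\Gamma$. The functions $\psi:=\Phi\circ g$ and $\varphi(z):=\overline{\Phi(f(1/\overline z))}$ belong to $A(\mD)$ and are nonconstant, and $\psi\circ h=\Phi\circ f=\overline\varphi$ on $\mT$. \qed

\section{Conclusion and open problems}
\label{sec6}

Our examples have $K(h)$ as close to $1$ as desired, but their harmonic extensions cannot have dilatation close to $1$. Indeed, a harmonic $K$-quasiconformal self-map of $\mH$ fixing $\infty$ has the form $u(x,y)+icy$ with $c>0$ \cite{KP}, and therefore $c/K\le u_x\le cK$. For $K$ near $1$, David's theorem \cite{David} then shows that the welded curve is chord-arc. Together with Theorem \ref{mainthm}, this shows that the answer to the following question is finite and greater than $1$.

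\begin{question}
What is the supremum of those $K$ for which the boundary map of every harmonic $K$-quasiconformal self-map of $\mH$ fixing $\infty$ is the welding of a chord-arc curve?
\end{question}

Liu and Shen \cite{LS} also asked for a geometric description of the curves $\Gamma_h$ with $h\in\HQS$. We have not found one. Corollary \ref{cor:extremal} shows that any such description must allow quasicircles of nearly maximal dimension for their distortion.

\end{document}
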